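\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\tE}{\widetilde{E}}

\title{Steady-State Uniqueness in Aiyagari\\ without Income Disasters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that the canonical \citet{Aiyagari1994} economy with relative risk aversion $\gamma>1$ has exactly one steady state whenever the lowest income is at least the fraction
\[
\mu(\gamma)=1-\tfrac{1}{\gamma}\,e^{1-1/\gamma}
\]
of the highest. The number of income states, their persistence, the discount factor, the capital share, and the depreciation rate are all arbitrary. The result comes from an exact comparative statics theorem: next period's wealth rises with the interest rate, for every discount factor and every Markov process with a given income range, if and only if the range satisfies this bound.
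\end{abstract}

\section{Introduction}\label{sec:intro}

Quantitative work with the model of \citet{Aiyagari1994} usually computes a steady state, changes a parameter, and computes another. The comparison is hard to interpret unless each steady state is unique. Uniqueness is known when relative risk aversion $\gamma$ is at most one \citep{Light2020}. Many applications set $\gamma$ above one, and there uniqueness can fail: \citet{Walsh2026} proves that an economy with $\gamma=3$ has at least three steady states. In his example the lowest income is $10^{-12}$ times the highest. This fits the numerical search of \citet{WalshYoung}, who encounter multiplicity only when income has a disaster state. Their evidence leaves open whether ruling out disasters guarantees uniqueness, and how low income has to be to count as a disaster.

In this paper, I show that it does, with an explicit cutoff. Let $\varepsilon$ and $H$ be the lowest and highest incomes. Theorem \ref{thm:unique} says that the steady state is unique if
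\begin{equation}\label{eq:ND}
\frac{\varepsilon}{H}\ \geq\ \mu(\gamma)\equiv 1-\frac{1}{\gamma}\,e^{1-1/\gamma}.
\end{equation}
No other parameter enters. Income can be arbitrarily persistent, its transition matrix need not be monotone, and negative net returns are included. The cutoff tends to zero as $\gamma\downarrow1$, so the theorem joins continuously onto the known result. It allows $H/\varepsilon$ up to about $14$ at $\gamma=1.5$ and about $5.7$ at $\gamma=2$. An economy of employed and unemployed workers with a $40\%$ replacement rate satisfies \eqref{eq:ND} for all $\gamma\in(1,3.3]$, however long unemployment lasts.

The difficulty with $\gamma>1$ is that the income effect of a higher interest rate can outweigh the substitution effect. Wealthy agents may then buy less capital. I therefore study saving \emph{inclusive of interest}, whose monotonicity is enough for uniqueness under Cobb--Douglas production. Theorem \ref{thm:mono} shows that \eqref{eq:ND} makes this quantity monotone at every wealth level, and that the conclusion fails for every smaller value of $\varepsilon/H$. The proof expresses the response of saving through the durations of income and consumption up to the date when wealth runs out. It then bounds these durations over all income processes at once. The process that determines the cutoff turns out to be deterministic.

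The cutoff is exact for monotonicity of individual saving. I do not claim that it is exact for uniqueness, but it has the right order as risk aversion grows. Condition \eqref{eq:ND} permits a proportional income drop of roughly $e/\gamma$, and Proposition \ref{prop:mult} shows that any drop exceeding $20/(\gamma+10)$ is compatible with three steady states.

The closest earlier results are the comparative statics of \citet{LehrerLight2018} and the uniqueness theorem of \citet{Light2020}. Continuous-time counterparts are in \citet{Achdou2022} and \citet{Hofer2025}. The uniqueness results in these papers require an intertemporal elasticity of at least one. My passage from individual monotonicity to uniqueness follows Light's. \citet{Acikgoz2018} proves existence and gives a numerical multiplicity example, and \citet{Toda2017} treats uniqueness and multiplicity with CARA utility and no borrowing constraint. \citet{TodaWalsh2024} survey the area. The formula for the interest response in Lemma \ref{lem:deriv} is a version of those in \citet{FOW2022}, who introduced the prudence-adjusted probabilities it uses. Proving a sharp stochastic inequality by exhibiting a suitable convex function is the method of \citet{Burkholder1984}. The new ingredients are the inequality itself (Proposition \ref{prop:dur}) and the functions that prove it.

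Section \ref{sec:model} sets out the model. Section \ref{sec:resp} derives the interest response, Section \ref{sec:mono} signs it, and Section \ref{sec:unique} gives the equilibrium results. Section \ref{sec:conc} concludes. Proofs are collected in Appendix \ref{app:proofs}.

\section{Model}\label{sec:model}

Time is discrete and there is a unit mass of agents. An agent's labor supply is $y_t=y(z_t)$, where $z_t\in\{1,\dots,S\}$ is a Markov chain with transition matrix $P$. I call the income process \emph{admissible} if
\[
0<\varepsilon=y(1)<\dots<y(S)=H,
\]
$P$ is irreducible, and $P(1,1)>0$. These are the assumptions of \citet{Walsh2026}. Let $L$ be stationary aggregate labor. Output is $k^\alpha L^{1-\alpha}$ with $\alpha\in(0,1)$, and capital depreciates at rate $\delta\in(0,1]$.

Agents have discount factor $\beta\in(0,1)$ and relative risk aversion $\gamma>1$, and they earn a gross return $R\in(0,1/\beta)$ on capital. Their choices scale with the wage, which I set to one. Let $b_t$ be wealth inclusive of interest, that is, $R$ times the capital carried into period $t$. With $q=1/R$, an agent solves
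\begin{equation}\label{eq:agent}
\max\ E\sum_{t=0}^\infty\beta^t\frac{c_t^{1-\gamma}}{1-\gamma}
\quad\text{subject to}\quad c_t+qb_{t+1}=b_t+y_t,\quad b_{t+1}\geq0 .
\end{equation}
Write $c(b,z;R)$ for optimal consumption and $\phi(b,z;R)$ for the optimal $b_{t+1}$. Throughout,
\[
\sigma=1/\gamma,\qquad \eta=1-\sigma,\qquad \mu=\mu(\gamma)=1-\sigma e^\eta,\qquad G=(\beta R)^\sigma<1 .
\]

Let $c^n$ and $\phi^n$ be the date-$0$ policies when the last date is $n$. Then $\phi^0=0$ and $c^n=b+y(z)-q\phi^n$, and for $n\geq1$ the choice $\phi^n(b,z)$ is the smallest $b'\geq0$ with
\begin{equation}\label{eq:iter}
qb'+G^{-1}\Big(\sum_{z'}P(z,z')\,c^{n-1}(b',z')^{-\gamma}\Big)^{-\sigma}\ \geq\ b+y(z).
\end{equation}
By induction, $c^n$ and $\phi^n$ are nondecreasing in $b$ and jointly continuous in $(b,R,y,P)$, and $c^n\geq\varepsilon$. I take two facts from \citet{LiStachurski2014} and \citet{Acikgoz2018}.
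\begin{enumerate}[label=(F\arabic*)]
\item For any finite chain with positive incomes, the map $c^{n-1}\mapsto c^n$ is a contraction of modulus $\beta R$ in the supremum distance between marginal utilities, and its fixed point is $c$.
\item For an admissible process, optimal wealth stays bounded from any initial state, and $(b_t,z_t)$ has a unique stationary distribution. Stationary capital supply $A(R)$ is continuous and diverges as $R\uparrow1/\beta$. At least one steady state exists.
\end{enumerate}
The distance between $c^0$ and $c^1$ is at most $\varepsilon^{-\gamma}$, so the convergence in (F1) is locally uniform in the parameters. Hence $c$ and $\phi$ inherit the properties listed after \eqref{eq:iter}.

The firm's first-order conditions make capital demand, divided by the wage, equal to $\alpha L/[(1-\alpha)(R-1+\delta)]$. Let $B(R)=RA(R)$ be the stationary mean of $b_t$. A steady state is then a return $R\in(1-\delta,1/\beta)$ with
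\begin{equation}\label{eq:ss}
\Big(1-\frac{1-\delta}{R}\Big)B(R)=\frac{\alpha L}{1-\alpha}.
\end{equation}
The first factor is positive and nondecreasing in $R$. So the steady state is unique if $B$ is strictly increasing once it is positive.

\section{The Interest Response and Two Bounds on Consumption}\label{sec:resp}

Scale incomes so that $H=1$. Fix a horizon $n$ and an initial state $(b_0,z_0)$, and consider the optimal plan on the finite tree of histories with positive probability. Let $a=qb_1$ be the capital bought at date $0$. A \emph{spell} is a stopping time $\tau$, with $1\leq\tau\leq n$, such that $b_{\tau+1}=0$ and
\begin{equation}\label{eq:euler}
c_t^{-\gamma}=\beta R\,E_t\,c_{t+1}^{-\gamma}\qquad\text{for }t<\tau .
\end{equation}

Two changes of probability are useful during a spell. By \eqref{eq:euler}, the weights $\beta RP(z_t,z_{t+1})(c_{t+1}/c_t)^{-\gamma}$ sum to one. Let $E^Q_t$ be the expectation they define. Next, set $D_\tau=c_\tau$ and work backward, defining for $t<\tau$ and any date-$(t+1)$ variable $X$
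\begin{equation}\label{eq:tilde}
\tE_tX=\frac{E_t^Q[X/D_{t+1}]}{E_t^Q[1/D_{t+1}]},\qquad D_t=c_t+q\,\tE_tD_{t+1}.
\end{equation}
These one-step expectations define a probability on histories up to $\tau$, with expectation $\tE$. Under it, $D_t=\tE_t\sum_{j=t}^\tau q^{j-t}c_j$ is the present value of consumption over the rest of the spell. Finally, let
\begin{equation}\label{eq:M}
M=\tE\sum_{t=1}^\tau t\,q^t\,(y_t-\eta c_t).
\end{equation}

\begin{lem}\label{lem:deriv}
At each $R$, consider the lower right Dini derivative of $\phi^n(b_0,z_0;R)$ with respect to $\log R$. Either it and $\phi^n(b_0,z_0;R)$ are both zero, or there is a spell for which it equals
\[
R\Big(a+\frac{c_0}{D_0}M\Big).
\]
\end{lem}

If $\gamma\leq1$, then $\eta\leq0$ and $M$ is positive, which recovers the known case. If $\gamma>1$, then $M$ is negative when consumption has a sufficiently long duration relative to income. The probabilities behind $\tE$ are endogenous, but I need only two facts about them. Define the annuity values
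\[
F_t=\tE_t\sum_{j=t}^\tau(qG)^{j-t},\qquad \bar F=F_0-1,\qquad \bar\Pi=\tE\sum_{t=1}^\tau q^t .
\]

\begin{lem}\label{lem:bounds}
For any spell,
\begin{enumerate}[(i)]
\item $c_tF_t\geq D_t$ for all $t\leq\tau$;
\item $c_0\bar F\leq a+\bar\Pi$.
\end{enumerate}
\end{lem}

Part (i) says that the agent consumes at least the annuity value of her resources, computed under $\tE$. Part (ii) says that she consumes no more than she could sustain if she always drew the highest income.

\section{The Duration Bound and Monotone Saving}\label{sec:mono}

A deterministic example shows where $\mu$ comes from. Take continuous time, with the interest rate and the discount rate both equal to one. An agent without wealth earns $1$ until date $T$ and $\varepsilon$ afterward. Her consumption is constant and has duration one, so the counterpart of $M$ is $\int_0^\infty(s-\eta)e^{-s}y(s)\,ds$. This is smallest when $T=\eta$, where it equals
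\begin{equation}\label{eq:worst}
\int_0^\eta(s-\eta)e^{-s}ds+\varepsilon\int_\eta^\infty(s-\eta)e^{-s}ds=e^{-\eta}(\varepsilon-\mu).
\end{equation}
If $\varepsilon<\mu$, a higher interest rate makes this agent save less.

The main step of the paper is that no combination of risk, initial wealth, impatience, and interest rate calls for a higher cutoff. Define $\kappa\in\mathbb{R}$ and $\zeta\in(0,1)$ by
\[
e^{-\kappa}=qG,\qquad 1-\zeta=\frac{\int_0^1se^{-\kappa s}ds}{\int_0^1e^{-\kappa s}ds},
\]
and let $\bar D=D_0-c_0$. Summing the budget constraints over the spell gives $\bar D=a+\tE\sum_{t=1}^\tau q^ty_t$.

\begin{prop}\label{prop:dur}
If all incomes lie in $[\mu,1]$, then for every spell
\[
M\ \geq\ -\frac{aD_0}{c_0}+\sigma\zeta\bar D .
\]
\end{prop}

Combining this with Lemma \ref{lem:deriv} gives the first half of the next theorem. A discrete version of \eqref{eq:worst} gives the second.

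\begin{thm}\label{thm:mono}
Let $\gamma>1$ and $0<\varepsilon<H$.
\begin{enumerate}[(i)]
\item Suppose $\varepsilon/H\geq\mu(\gamma)$. Take any $\beta\in(0,1)$, any finite Markov chain with incomes in $[\varepsilon,H]$, any $0<R_1<R_2<1/\beta$, and any $\bar b<\infty$. There is $\lambda>0$ such that
\[
\phi(b,z;R_2)\ \geq\ (R_2/R_1)^\lambda\,\phi(b,z;R_1)\qquad\text{for all }b\leq\bar b\text{ and all }z .
\]
\item Suppose $\varepsilon/H<\mu(\gamma)$. Then there exist $\beta\in(0,1)$, an admissible process with lowest income $\varepsilon$ and highest income $H$, a state $(b,z)$, and returns $1<R_1<R_2<1/\beta$ such that $\phi(b,z;R_2)<\phi(b,z;R_1)$.
\end{enumerate}
\end{thm}

\section{Uniqueness}\label{sec:unique}

Give two agents the same income history but different returns. Under \eqref{eq:ND}, the one with the higher return is at least as wealthy at every date. Averaging over dates yields the main result.

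\begin{thm}\label{thm:unique}
Let $\gamma>1$, and take any admissible income process with $\varepsilon/H\geq\mu(\gamma)$. For every $\beta\in(0,1)$, the function $B(R)=RA(R)$ is nondecreasing on $(0,1/\beta)$ and strictly increasing where it is positive. For every $\alpha\in(0,1)$ and $\delta\in(0,1]$, the economy has exactly one steady state. Capital is in excess demand at all lower returns and in excess supply at all higher returns.
\end{thm}

Table \ref{tab:mu} lists some values of the cutoff. Since the conclusion about $B$ is preserved by sums, uniqueness also holds with finitely many permanent types who differ in patience, risk aversion, and income process. Condition \eqref{eq:ND} is then needed only within each type, so permanent earnings inequality does not count against it.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
$\gamma$ & 1.1 & 1.25 & 1.5 & 2 & 3 & 5\\
\midrule
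$\mu(\gamma)$, rounded up & 0.0044 & 0.023 & 0.070 & 0.176 & 0.351 & 0.555\\
Largest $H/\varepsilon$, rounded down & 227 & 43.7 & 14.3 & 5.69 & 2.85 & 1.80\\
\bottomrule
\end{tabular}
\caption{Income ranges that guarantee uniqueness}\label{tab:mu}
\end{table}

The argument also covers borrowing in the exchange economy of \citet{Huggett1993}. There the constraint in \eqref{eq:agent} is $b_{t+1}\geq-\underline b$ for a credit limit $\underline b>0$, and a stationary equilibrium is a bond price at which mean wealth is zero.

\begin{cor}\label{cor:huggett}
Suppose the income process is admissible, $\varepsilon>(1-\beta)\underline b$, and
\[
\frac{\varepsilon-(1-\beta)\underline b}{H-(1-\beta)\underline b}\ \geq\ \mu(\gamma).
\]
Then there is at most one stationary equilibrium price $q>\beta$.
\end{cor}

With Huggett's values $\gamma=1.5$, $\beta=0.99322$, $\varepsilon=0.1$, and $H=1$, the corollary applies to every credit limit up to $4.8$.

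The range allowed by \eqref{eq:ND} shrinks as risk aversion rises. The last result shows that any condition on $\varepsilon/H$ and $\gamma$ alone has to share this feature.

\begin{prop}\label{prop:mult}
If $\gamma>10$ and $0<\varepsilon/H<(\gamma-10)/(\gamma+10)$, then some economy with an admissible four-state process ranging from $\varepsilon$ to $H$ has at least three steady states.
\end{prop}

For $\gamma>10$, the largest proportional income drop $1-\varepsilon/H$ that guarantees uniqueness therefore lies between $e^{1-1/\gamma}/\gamma$ and $20/(\gamma+10)$.

\section{Conclusion}\label{sec:conc}

Multiple steady states in the canonical \citet{Aiyagari1994} model require an income state below the fraction $\mu(\gamma)$ of the highest one. This turns a numerical regularity into a theorem and extends uniqueness to every risk aversion above one, with no restriction on persistence. Many calibrations have wider income ranges than Table \ref{tab:mu} allows, and uniqueness for them is not settled here. Theorem \ref{thm:mono}(ii) indicates what a proof would need. It would have to use the transition probabilities, or else show that the agents who save less at a higher return are outweighed in the stationary distribution.

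\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:deriv}}

Choose $R_j\downarrow R$ along which the difference quotients converge to the lower Dini derivative. The tree is finite, so along a subsequence the first date $\tau$ with $b_{\tau+1}=0$ is the same stopping time for all $j$. If $\tau=0$, then $b_1=0$ at every $R_j$ and, by continuity, at $R$. This is the first alternative. Otherwise $\tau$ is a spell at every $R_j$ and, by continuity, at $R$.

The budget constraints for $t\leq\tau$ and the equations \eqref{eq:euler} form a smooth square system in $(c_t)_{t\leq\tau}$ and $(b_{t+1})_{t<\tau}$. Write $\partial$ for $d/d\log R$ and $g_t=\partial c_t/c_t$. The linearized system is
\begin{align*}
\partial b_t&=c_tg_t+q(\partial b_{t+1}-b_{t+1}) &&(t\leq\tau),\\
g_t+\sigma&=E^Q_tg_{t+1} &&(t<\tau),
\end{align*}
with $\partial b_0=0$ and $\partial b_{\tau+1}=b_{\tau+1}=0$. I claim that any solution satisfies
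\begin{equation}\label{eq:claim}
D_tg_t=\partial b_t-M_t,\qquad M_\tau=0,\qquad M_t=q\,\tE_t[\sigma D_{t+1}-b_{t+1}+M_{t+1}].
\end{equation}
This holds at $\tau$. If it holds at $t+1$, then \eqref{eq:tilde} gives
\[
(g_t+\sigma)\,\tE_tD_{t+1}=\tE_t[D_{t+1}g_{t+1}]=\partial b_{t+1}-\tE_tM_{t+1}.
\]
Substituting for $\partial b_{t+1}$ in the linearized budget constraint gives \eqref{eq:claim} at $t$.

Without the forcing terms $\sigma$ and $b_{t+1}$, the same calculation gives $D_tg_t=\partial b_t$. Starting from $\partial b_0=0$, all unknowns then vanish. So the Jacobian is nonsingular, and by the implicit function theorem the difference quotients along $R_j$ converge to the solution of the linearized system.

The budget constraints give $b_t=\tE_t\sum_{j=t}^\tau q^{j-t}(c_j-y_j)$. Hence $\sigma D_t-b_t=\tE_t\sum_{j=t}^\tau q^{j-t}(y_j-\eta c_j)$, and iterating \eqref{eq:claim} yields $M_0=M$. Finally, $q\,\partial b_1=a-c_0g_0=a+c_0M/D_0$. $\blacksquare$

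\subsection{Proof of Lemma \ref{lem:bounds}}

(i) There is equality at $\tau$. Let $t<\tau$ and suppose the bound holds at $t+1$. Since $E_t^Qc_{t+1}^\gamma=(Gc_t)^\gamma$, Jensen's inequality gives $E^Q_t[1/c_{t+1}]\geq1/(Gc_t)$. By \eqref{eq:tilde},
\[
\tE_tF_{t+1}\geq\tE_t\frac{D_{t+1}}{c_{t+1}}=\tE_tD_{t+1}\cdot E_t^Q\frac1{c_{t+1}}\geq\frac{\tE_tD_{t+1}}{Gc_t}.
\]
Therefore $c_tF_t=c_t+qGc_t\tE_tF_{t+1}\geq D_t$.

(ii) The Euler inequality $c_t^{-\gamma}\geq\beta RE_tc_{t+1}^{-\gamma}$ holds at every node before date $n$. Each such node therefore has a successor with $c_{t+1}\geq Gc_t$. Follow these successors from date $0$ and sum the budget constraints. Because $y_t\leq1$ and wealth is nonnegative,
\[
c_0\sum_{t=1}^T(qG)^t\leq a+\sum_{t=1}^Tq^t\qquad\text{for every }T\leq n .
\]
This inequality involves no random quantities. Set $T=\tau$ and apply $\tE$. $\blacksquare$

\subsection{Proof of Proposition \ref{prop:dur}}

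Write $\Delta=1-\mu=\sigma e^\eta$. I first record three facts about $\mu$:
\begin{equation}\label{eq:mufacts}
\frac{\eta^2}{2}\leq\mu\leq\eta^2,\qquad (e^{\eta/2}-1)^2\leq\mu,\qquad \frac{\eta^2}{4}(1+e^\eta)\leq\mu .
\end{equation}
The upper bound follows from $e^\eta\geq1+\eta$. The second fact rearranges to $(1-\eta/2)e^{\eta/2}\leq1$. For the remaining two bounds, Jensen's inequality gives $\mu=\eta^2\int_0^1ve^{\eta v}dv\geq\frac12\eta^2e^{2\eta/3}$. With $w=e^{\eta/3}\in(1,1.4)$, we also have $1+w^3-2w^2=(w-1)(w^2-w-1)\leq0$.

I also need the following elementary inequality.

\begin{lem}\label{lem:elem}
Let $0<x\leq\eta<1$, $0\leq p\leq x$, and $u\geq0$. Put $V=e^up+(e^u-1)(\eta-x)$. If $V+e^u-1\leq(e^\eta-1)x/\eta$, then $e^\eta(u+p-x)\leq\eta pV/x$.
\end{lem}

\begin{proof}
Put $m=x-p$, $l=\eta-m$, $j=\eta-x$, and $h=u-m$. Since $V\geq0$, we may assume $h>0$. Then $V=e^ul-j\geq V_0\equiv e^ml-j$. We have $V_0\geq l-j=p\geq0$. We also have $V_0\leq x$, because $e^m(\eta-m)$ is decreasing in $m\geq0$ and so is at most $\eta$.

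The function $J(v)=(e^v-1-v)/v^2$ has a power series with positive coefficients. Write $J=J(\eta)$. The hypothesis says that $e^u(1+l)\leq e^\eta-J\eta j$. Since $l\leq\eta$, we have $e^\eta=e^me^l\leq e^m(1+l+Jl^2)$. Hence
\[
e^m(1+l)(e^h-1)\leq J(e^ml^2-\eta j)=J(lV_0-mj)\leq JV_0\Big(l-\frac{mj}{x}\Big)=J\,\frac{\eta pV_0}{x}.
\]
The left side is at least $(1+\eta)h$. It remains to show that $e^\eta J(\eta)\leq1+\eta$. The function $e^\eta J(\eta)$ is convex on $[0,1]$, being a power series with positive coefficients. It equals $1/2$ at $0$ and $e(e-2)<2$ at $1$, which proves the bound.
\end{proof}

The proof of the proposition has four steps. The first restates the problem in continuous time, the second eliminates wealth and consumption, and the last two treat $\kappa>0$ and $\kappa\leq0$.

\bigskip
\emph{Step 1:} Continuous time

Identify period $t\in\{1,\dots,\tau\}$ with the interval $(t-1,t]$. For $s$ in this interval, let $\tE_s=\tE_t$ and
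\[
\ell(s)=G^{-t},\qquad y(s)=y_t,\qquad \hat c(s)=G^{-t}c_t .
\]
The function $\ell$ is deterministic and nondecreasing. Let $W=(e^\kappa-1)/\kappa$, with $W=1$ if $\kappa=0$. Then
\begin{equation}\label{eq:weights}
\int_{t-1}^te^{-\kappa s}\ell\,ds=Wq^t,\qquad\int_{t-1}^tse^{-\kappa s}\ell\,ds=(t-\zeta)Wq^t .
\end{equation}
For $0\leq s\leq\tau$, define
\begin{gather*}
F(s)=\tE_s\int_s^\tau e^{-\kappa(v-s)}dv,\qquad N(s)=\tE_s\int_s^\tau e^{-\kappa(v-s)}\ell y\,dv,\\
\hat a(s)=e^{\kappa s}\Big(Wa+\int_0^se^{-\kappa v}(\ell y-\hat c)\,dv\Big).
\end{gather*}
The budget constraints give $\hat a(\tau)=0$, so $\hat a(s)+N(s)=\tE_s\int_s^\tau e^{-\kappa(v-s)}\hat c\,dv$. In particular, $\hat a(0)+N(0)=W\bar D$, and also $F(0)=W\bar F$. For $s$ in period $t$, Lemma \ref{lem:bounds}(i) gives
\begin{equation}\label{eq:low}
\hat a+N-\hat cF=We^{\kappa s}q^t(D_t-c_tF_t)\leq0 .
\end{equation}
Define
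\[
\hat M=\tE\int_0^\tau se^{-\kappa s}(\ell y-\eta\hat c)\,ds=\tE\int_0^\tau e^{-\kappa s}(\sigma N-\eta\hat a)\,ds,
\]
where the equality is Fubini's theorem. By \eqref{eq:weights}, $M=\hat M/W+\zeta(\sigma\bar D-a)$.

Let $\theta=a/(a+\bar\Pi)\in[0,1)$. The remaining steps prove
\begin{equation}\label{eq:goal}
\hat M\ \geq\ -\theta F(0)\big(\hat a(0)+N(0)\big).
\end{equation}
This is enough. Indeed, \eqref{eq:goal} gives $M\geq-W\theta\bar F\bar D+\zeta(\sigma\bar D-a)$. Lemma \ref{lem:bounds}(ii) gives $\theta\bar F\leq a/c_0$, and $\bar D\leq a+\bar\Pi$ gives $\theta\bar D\leq a$. If $\kappa\leq0$, then $W\leq1$. If $\kappa>0$, then $\bar F\leq1/(e^\kappa-1)$, so
\[
(W-1)\bar F\leq\frac1\kappa-\frac1{e^\kappa-1}=1-\zeta .
\]
In both cases $W\theta\bar F\bar D\leq a\bar D/c_0+(1-\zeta)a$. Thus $M\geq-a\bar D/c_0-a+\sigma\zeta\bar D$, which is the proposition.

\bigskip
\emph{Step 2:} Eliminating wealth and consumption

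Information arrives only just after integer dates. At those moments $F$ and $N$ jump, with conditional mean zero, while $\hat a$ is continuous. Between them,
\[
\dot F=\kappa F-1,\qquad \dot N=\kappa N-\ell y,\qquad \dot{\hat a}=\kappa\hat a+\ell y-\hat c .
\]
For $s<\tau$ we have $F(s)>0$, and I define
\[
d(s)=\tE_s\int_s^\tau\exp\Big(-\int_s^v\frac{dv'}{F(v')}\Big)dv,\qquad\omega(s)=\frac{d(s)}{F(s)} .
\]
Then $0\leq d(s)\leq\tE_s(\tau-s)$, so $d$ vanishes at $\tau$. Its jumps have conditional mean zero, and $\dot d=\omega-1$ between jumps. Differentiating $F(v)\exp(-\int_s^v1/F)$ in $v$ and taking expectations gives
\[
F(s)=\tE_s\int_s^\tau\big(2-\kappa F(v)\big)\exp\Big(-\int_s^v\frac{dv'}{F(v')}\Big)dv .
\]
Since $\kappa F\leq1$, it follows that
\begin{equation}\label{eq:omega}
0\leq\omega\leq1,\qquad\text{and}\qquad\omega\leq\tfrac12\ \text{ if }\kappa\leq0 .
\end{equation}

Define the continuous adapted process $k$ by $k(0)=\theta F(0)$ and $\dot k=\sigma+\eta\omega$. The process $e^{-\kappa s}(kN+\eta d\hat a)$ has mean-zero jumps and vanishes at $\tau$. Its derivative is $e^{-\kappa s}$ times
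\[
(\sigma N-\eta\hat a)-(k-\eta d)\,\ell y+\eta\omega(\hat a+N-\hat cF).
\]
The last term is nonpositive by \eqref{eq:low}. Let $\chi(x)=\min\{x,\mu x\}$. Since $y\in[\mu,1]$, we have $xy\geq\chi(x)$ for every real $x$. Integrating gives
\[
\hat M+k(0)N(0)+\eta d(0)\hat a(0)\ \geq\ I\equiv\tE\int_0^\tau e^{-\kappa s}\ell\,\chi(k-\eta d)\,ds .
\]
Put $\xi=\theta/(1-\theta)$ and $\Pi=\tE\int_0^\tau e^{-\kappa s}\ell\,ds=W\bar\Pi$, so that $\hat a(0)=\xi\Pi$. Then \eqref{eq:goal} follows from
\begin{equation}\label{eq:goal2}
I\ \geq\ \xi\,\Pi\,\big(\eta d(0)-\theta F(0)\big).
\end{equation}

\bigskip
\emph{Step 3:} Proof of \eqref{eq:goal2} when $\kappa>0$

Multiplying $s$, $\tau$, $F$, $d$, $k$, and $\Pi$ by $\kappa$ multiplies both sides of \eqref{eq:goal2} by $\kappa^2$. The spacing of the jump dates plays no further role, so I may assume $\kappa=1$. Then $0\leq d\leq F\leq1$. Define $C(u)=\sigma(e^u-1-u)$ and
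\begin{align*}
\psi(u,d,F)&=\eta uF-\eta C'(u)(F-d)-(1+\eta-\eta F)\,C(u),\\
\Psi(k,d,F)&=\max_{0\leq u\leq k}\big\{\psi(u,d,F)+\mu(k-u)F\big\}.
\end{align*}
As a maximum of affine functions, $\Psi$ is convex in $(d,F)$. Also $\Psi(k,0,0)=0$. Write $\Psi(s)$ for its value along the process. I claim that between jumps its lower right Dini derivative satisfies
\begin{equation}\label{eq:drift}
\dot\Psi-\Psi+\chi(k-\eta d)\geq0 .
\end{equation}

Fix $s$ and let $u$ be a maximizer. Put $x=\eta F$, $p=\eta(F-d)$, and $\nu=1-\omega=p/x$. Then
\begin{equation}\label{eq:foc}
\psi_u=x-C''(u)p-(1+\eta-x)C'(u)\ \geq\ \mu F .
\end{equation}
For $u>0$ this is the first-order condition from the left. For $u=0$ it holds because $\psi_u=x-\sigma p\geq\eta^2F$ and $\mu\leq\eta^2$. Since $\eta-\mu=\sigma(e^\eta-1)$, inequality \eqref{eq:foc} is exactly the hypothesis of Lemma \ref{lem:elem}.

At later times $s'$, the choice $u+k(s')-k(s)$ is feasible in the maximum. Also $\dot F-F=-1$, and $\chi(k-\eta d)\geq\chi(u-\eta d)+\mu(k-u)$. The left side of \eqref{eq:drift} is therefore at least the sum of the three terms
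\begin{align*}
\dot k\,\psi_u&=(1-\eta\nu)\big[x-C''p-(1+\eta-x)C'\big],\\
\psi_d\dot d+\psi_F\dot F-\psi&=-u+C'\big[1+(1-\nu)(\eta-x)\big],\\
\chi(u-\eta d)&=u+p-x-\Delta(u+p-x)_+ .
\end{align*}
Using $C''=\sigma+C'$ and $p=\nu x$, the sum simplifies to
\[
\eta\nu\big[C''p+C'(\eta-x)\big]-\Delta(u+p-x)_+=\sigma\Big[\frac{\eta pV}{x}-e^\eta(u+p-x)_+\Big],
\]
where $C'$ and $C''$ are evaluated at $u$ and $V$ is as in Lemma \ref{lem:elem}. By that lemma the sum is nonnegative, which proves \eqref{eq:drift}.

Now fix a deterministic $v\geq0$, and let
\[
v^*=\min\{v,\tau\},\qquad I_v=\tE\int_{v^*}^\tau e^{-s}\chi(k-\eta d)\,ds,\qquad \pi_v=\tE\int_{v^*}^\tau e^{-s}ds .
\]
On the relevant time range, $\ell$ is a finite nonnegative combination of the indicators $\mathbf 1\{s>v\}$. So $I$ and $\Pi$ are the same nonnegative combination of the $I_v$ and the $\pi_v$, respectively. It suffices to prove
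\begin{equation}\label{eq:goal3}
I_v\geq\xi\,\pi_v\big(\eta d(0)-\theta F(0)\big).
\end{equation}

By convexity, the jumps of $\Psi(s)$ have nonnegative conditional mean. Since $\Psi(\tau)=0$, integrating \eqref{eq:drift} gives $I_v\geq\tE[e^{-v^*}\Psi(v^*)]$. To bound this expectation, write $\pi=\pi_v$ and note three things:
\begin{itemize}
\item $\tE[e^{-v^*}F(v^*)]=\pi$, and $0\leq F(0)-\pi\leq v$;
\item $k(v^*)\geq\theta F(0)+\sigma v$ whenever $F(v^*)>0$;
\item $e^{-s}(F-d)$ is a supermartingale, since its derivative is $-e^{-s}\omega(1-F)$.
\end{itemize}
The constant $u=\theta\pi\leq k(0)$ is always feasible in the maximum. Hence
\[
I_v\geq\eta\theta\pi^2-\eta C'(u)\big(F(0)-d(0)\big)-2C(u)+\mu(\theta+\sigma)\big(F(0)-\pi\big)\pi .
\]
Since $u\leq\theta<1$, comparing power series gives $C'(u)\leq u/(1-u)\leq\xi\pi$ and $2C(u)\leq\sigma u^2/(1-u)\leq\sigma\theta\xi\pi^2$. Moreover $\eta\theta-\sigma\theta\xi=\xi(\eta-\theta)$. By the arithmetic--geometric mean inequality and \eqref{eq:mufacts},
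\[
\xi(\eta-\theta)-\mu\theta=\Delta+\sigma-(1-\theta)\Delta-\frac{\sigma}{1-\theta}\leq\big(\sqrt\Delta-\sqrt\sigma\big)^2=\sigma(e^{\eta/2}-1)^2\leq\sigma\mu .
\]
Putting these bounds together,
\[
I_v\geq\pi\Big[\xi(\eta-\theta)\pi-\eta\xi\big(F(0)-d(0)\big)+\xi(\eta-\theta)\big(F(0)-\pi\big)\Big].
\]
The right side equals that of \eqref{eq:goal3}.

\bigskip
\emph{Step 4:} Proof of \eqref{eq:goal2} when $\kappa\leq0$

Now the deterministic weight $\varpi(s)=e^{-\kappa s}\ell(s)$ is nondecreasing. Let $\Pi(s)=\tE_s\int_s^\tau\varpi\,dv$, so that $\Pi(s)\geq\varpi(s)F(s)$, and let
\[
\Gamma=\tE\int_0^\tau\Pi(s)\,ds=\tE\int_0^\tau s\,\varpi(s)\,ds .
\]
Put $Z=\eta d-k$. Then $\dot Z=-1$ and $\chi(k-\eta d)=-\mu Z-\Delta Z_+$. I bound the two terms separately. By Fubini's theorem and $\varpi d\leq\omega\Pi(s)$,
\[
-\tE\int_0^\tau\varpi Z\,ds=k(0)\Pi+\tE\int_0^\tau\big[(\sigma+\eta\omega)\Pi(s)-\eta\varpi d\big]ds\geq k(0)\Pi+\sigma\Gamma .
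\]
For the second term, consider
\[
\Phi=\max_{0\leq u\leq k}\Big\{\eta ud-\frac{u^2}2\Big\}=\frac{(\eta d)^2-Z_+^2}{2}.
\]
This is nonnegative, convex in $d$, and zero at $\tau$. Between jumps,
\[
\dot\Phi=Z_+-\eta^2\omega(1-\omega)F\geq Z_+-\eta^2F/4 .
\]
Since $\varpi$ is nondecreasing, the derivative of $\varpi\Phi$ is at least $\varpi\dot\Phi$, and its jumps have nonnegative conditional mean. Integrating gives $\tE\int_0^\tau\varpi Z_+ds\leq\eta^2\Gamma/4$. With \eqref{eq:mufacts}, we obtain
\[
I\geq\mu k(0)\Pi+\sigma\Big(\mu-\frac{\eta^2e^\eta}4\Big)\Gamma\geq\mu\theta F(0)\Pi+\frac{\sigma\eta^2}{4}\Gamma .
\]
Chebyshev's inequality for similarly ordered functions, applied first in $s$ and then in $\tau$, gives
\[
\Gamma\geq\tE\Big[\frac\tau2\int_0^\tau\varpi\,ds\Big]\geq\frac{\tE\tau}{2}\,\Pi\geq\frac{d(0)}{2}\,\Pi .
\]
Writing $\omega_0=\omega(0)$ and dividing by $F(0)\Pi$, inequality \eqref{eq:goal2} now follows from
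\[
\theta\Big(\frac{\eta\omega_0-\theta}{1-\theta}-\mu\Big)\leq\frac{\sigma\eta^2\omega_0}{8}.
\]
To check this, note that the fraction on the left equals $\eta\omega_0-\xi(1-\eta\omega_0)\leq\eta\omega_0-\sigma\theta$. Also $\mu\geq\eta^2\omega_0$ by \eqref{eq:mufacts} and \eqref{eq:omega}. So the left side is at most $\sigma\theta(\eta\omega_0-\theta)\leq\sigma\eta^2\omega_0^2/4$, and $\omega_0\leq1/2$ finishes the proof. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:mono}}

By homogeneity we may take $H=1$.

(i) For any spell, Proposition \ref{prop:dur} and $\bar D\geq a$ give
\[
a+\frac{c_0}{D_0}M\geq\sigma\zeta\frac{c_0\bar D}{c_0+\bar D}\geq\sigma\zeta\frac{c_0}{c_0+a}\,a .
\]
We have $c_0\geq\varepsilon$ and $c_0+a\leq\bar b+1$. Let $\lambda$ be the minimum of $\sigma\zeta\varepsilon/(\bar b+1)$ over $R\in[R_1,R_2]$. It is positive and does not depend on $n$. Since $Ra=\phi^n$, Lemma \ref{lem:deriv} shows that the continuous function $R^{-\lambda}\phi^n(b,z;R)$ has a nonnegative lower right Dini derivative on $[R_1,R_2)$. It is therefore nondecreasing. Let $n\to\infty$ and use (F1).

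(ii) Begin with the deterministic path $y_0=\varepsilon$, $y_t=1$ for $1\leq t\leq T$, and $y_t=\varepsilon$ for $t>T$, where $T=\lceil\eta/(1-\beta)\rceil$. This is a chain with $T+2$ states. Define
\[
X_n(R)=\frac{\sum_{t=1}^nq^ty_t}{\sum_{t=1}^n(qG)^t},\qquad X_*(R)=\inf_{n\geq1}X_n(R)\geq\varepsilon .
\]
For $R<1/\beta$, the agent saves at date $0$ if and only if $b_0+y_0>X_*(R)$. Indeed, if she does not save, then $c_t\geq G^t(b_0+y_0)$, and the budget constraints give $b_0+y_0\leq X_n$ for all $n$. If she saves, let $n\geq1$ be the first date with $b_{n+1}=0$. This date is finite because $G<1$ and $c_t\geq\varepsilon$. Then $c_t=G^tc_0$ for $t\leq n$, and the budget constraints give $b_0+y_0>c_0>X_n$.

For $R\in(1,1/\beta]$ the limit $X_\infty(R)$ exists and is smooth in $R$. Its derivative at $R=1/\beta$ is positive if and only if
\[
(1-\beta)\sum_{t\geq1}\beta^t\big[(1-\beta)t-\eta\big]y_t<0 .
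\]
As $\beta\uparrow1$, the left side converges to \eqref{eq:worst}, which is negative. Fix $\beta$ close to one. Then there is $R_1\in(1,1/\beta)$ with $X_*(R_1)\leq X_\infty(R_1)<X_\infty(1/\beta)$.

On the other hand, $G<1$ and $y_t$ is nonincreasing for $t\geq1$. So $X_*(R)\geq\sum_{t\geq1}q^ty_t/\sum_{t\geq1}q^t$ for $R\in(1,1/\beta)$, and this lower bound tends to $X_\infty(1/\beta)$ as $R\uparrow1/\beta$. Hence $X_*(R_2)>X_*(R_1)$ for some $R_2\in(R_1,1/\beta)$. Choose $b_0$ with $b_0+\varepsilon$ strictly between these two values. The agent then saves at $R_1$ and does not save at $R_2$.

Finally, perturb the chain so that all transition probabilities are positive and all incomes are distinct, keeping $\varepsilon$ and $1$ as the extremes. The new process is admissible. By continuity of $\phi$ in $(y,P)$, the strict inequality survives a small enough perturbation. $\blacksquare$

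\subsection{Proof of Theorem \ref{thm:unique}}

Fix $R_1<R_2$. Let $b_t^1$ and $b_t^2$ be the wealth paths at these returns, both starting from zero and driven by the same income history. By (F2) both are bounded by some $\bar b$. Take $\lambda$ from Theorem \ref{thm:mono}(i). If $b_t^2\geq b_t^1$, then
\[
b_{t+1}^2\geq\phi(b_t^1,z_t;R_2)\geq(R_2/R_1)^\lambda\,b_{t+1}^1 .
\]
By induction this holds at all dates.

The time averages of the laws of $(b_t^i,z_t)$ are supported on a compact set. Since $\phi$ is continuous, each of their limit points is stationary. By (F2) they converge to the unique stationary distribution. Hence $B(R_2)\geq(R_2/R_1)^\lambda B(R_1)$, which proves the first claim.

The left side of \eqref{eq:ss} is therefore nondecreasing, and strictly increasing where positive. The right side is a positive constant. So there is at most one solution, with excess demand below it and excess supply above it. A solution exists by (F2). $\blacksquare$

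\subsection{Proof of Corollary \ref{cor:huggett}}

In terms of $b_t+\underline b$, the agent solves \eqref{eq:agent} with income $y_t-(1-q)\underline b$. For every $q>\beta$, this income is positive and satisfies \eqref{eq:ND}. Equilibrium requires the stationary mean of $b_t+\underline b$ to equal $\underline b>0$.

I first show that adding a constant $h>0$ to all incomes weakly lowers $\phi(b,z;R)$. Clearly $c^0$ rises by $h$. Suppose $c^{n-1}$ rises by at least $h$. The power mean in \eqref{eq:iter} is concave and homogeneous of degree one, hence superadditive. As $G<1$, the left side of \eqref{eq:iter} rises by at least $h$, while the right side rises by exactly $h$. So $\phi^n$ weakly falls and $c^n$ rises by at least $h$. Now let $n\to\infty$.

Raising the return from $R_1$ to $R_2$ lowers the shifted income by a constant. Change the return first, using Theorem \ref{thm:mono}(i), and then the income, using the previous paragraph. On any bounded set, the policy at $R_2$ is at least $(R_2/R_1)^\lambda$ times the policy at $R_1$ for some $\lambda>0$. As in the proof of Theorem \ref{thm:unique}, the stationary mean of $b_t+\underline b$ is then nondecreasing, and strictly increasing where positive. It can equal $\underline b$ at most once. $\blacksquare$

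\subsection{Proof of Proposition \ref{prop:mult}}

Let income first cycle deterministically through
\[
(y_0,y_1,y_2,y_3)=(1+\iota,\ 1,\ 1+x,\ 1-x-\iota).
\]
The hypothesis lets us choose $\iota>0$ and $x>10\sigma+3\iota$ with $(1-x-\iota)/(1+x)=\varepsilon/H$. The scale of incomes is irrelevant.

Consider the periodic plan with $b_0=b_4=0$ and $c_t=G^tc_0$ for $t\leq3$, where $c_0$ is determined by the budget constraints. It depends smoothly on $(\beta,R)$. At $\beta=R=1$ it has $c_t=1$ and $(b_1,b_2,b_3)=(\iota,\iota,\iota+x)$. For nearby $\beta<1$ and $R<1$, it is feasible, bounded, and satisfies the Euler conditions, so it is optimal.

Differentiate with respect to $\log R$ at $\beta=R=1$. Then $\partial b_{t+1}-\partial b_t=b_{t+1}-\partial c_0-\sigma t$, with $\partial b_0=\partial b_4=0$. Multiplying by $\frac32-t$ and summing over $t=0,\dots,3$ gives
\[
\partial(b_1+b_2+b_3)=5\sigma+\tfrac32\iota-\tfrac12x<0 .
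\]
So there are $\beta<1$ and $R_1<R_2<1$ such that mean wealth over the cycle is positive at $R_2$ and strictly larger at $R_1$.

At either return, the cycle carries the only stationary distribution. To see this, note that any optimal path lies weakly above the periodic one from the first time income is $y_0$. It reaches zero wealth at some later date, because $G<1$ and $c_t$ is bounded below. From that date on, the two paths coincide.

Now perturb the transition matrix so that all entries are positive. The process becomes admissible. Since $R_i<1$, the budget constraint confines stationary wealth to $[0,R_i(1+x)/(1-R_i)]$. By continuity of $\phi$, any limit of the stationary distributions as the perturbation vanishes is stationary for the cycle. Hence $B(R_1)>B(R_2)>0$ for a small perturbation.

Set $\delta=1$, and choose $\alpha$ so that $\alpha L/(1-\alpha)$ lies strictly between $B(R_2)$ and $B(R_1)$. By the same bound on wealth, $B(R)\to0$ as $R\downarrow0$. By (F2), $B$ is continuous and diverges as $R\uparrow1/\beta$. So \eqref{eq:ss} has a solution in each of $(0,R_1)$, $(R_1,R_2)$, and $(R_2,1/\beta)$. $\blacksquare$

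\end{document}
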